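# Exact laws for the effect of noise memory on transport in oscillating convection rolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a passive scalar advected by laterally oscillating convection rolls and by a small-scale random velocity of diffusivity $D_0$ and correlation time $\tau$. Earlier simulations indicated that $\tau$ can either enhance or reduce transport, and that it acts through $D_0/\tau$. For slow oscillations of any amplitude and large Péclet number, we prove a two-term formula for the eddy diffusivity that contains both regimes and their crossover. In it $\tau$ enters only through $D_0\to\gamma D_0$, with an explicit $\gamma$ that decays like $1/\tau$. Two further results hold for every smooth periodic incompressible flow. Increasing $\tau$ never lowers the coefficient of a resonant $1/D_0$ divergence. For any $D_0$, memory changes the eddy diffusivity by at most a factor $(1+\sqrt3\Lambda\tau)^2$, where $\Lambda$ is the largest velocity gradient. The exponent 2 is optimal in both directions.

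PACS 47.27.Qb (turbulent diffusion), 05.40.-a (random processes).

Long arrays of convection rolls are common in the atmospheric boundary layer and in the upper ocean. A tracer that has visited many cells spreads diffusively, at a rate given by an eddy diffusivity. Lagrangian models resolve the rolls and replace the smaller eddies by a random velocity. These eddies live for a finite time $\tau$, so one needs to know how the eddy diffusivity depends on $\tau$.

Castiglione, Festa and Mazzino [1] examined this question by simulating the oscillating rolls of Solomon and Gollub [2]. They found that increasing $\tau$ raises the peaks of the eddy diffusivity, seen as a function of the oscillation frequency, and deepens its valleys. Lowering the noise diffusivity $D_0$ had the same effect, and they suggested that $D_0/\tau$ is the controlling parameter. Other simulations with correlated noise in cellular flows are reported in [3].

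The analytical results known to us are formulas for parallel flows [4,5] and expansions for $\tau\to0$ at fixed $D_0$ [4,6]. For steady rolls the expansions predict only an enhancement. More is known for white noise. Steady rolls obey a square-root law [7,8], and ballistic motion can produce a $1/D_0$ divergence [9]. The peaks of the oscillating rolls have been attributed to resonances [10]. This Letter treats arbitrary $\tau$ and gives rigorous results at large Péclet number.

Tracers move according to
$$\dot{\mathbf x}=\mathbf u(\mathbf x,t)+\mathbf V(t),\qquad \langle V_i(t)V_j(t')\rangle=\frac{D_0}{\tau}\delta_{ij}e^{-|t-t'|/\tau},\tag{1}$$
where $\mathbf V$ is a centered Gaussian process and $\tau=0$ means white noise. Throughout, $\mathbf u$ is smooth, incompressible, periodic in space and time, and of zero spatial mean. We write $\Lambda$ for the supremum of the operator norm of $\nabla\mathbf u$, and
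$$D(D_0,\tau)=\lim_{t\to\infty}\frac{\langle[x_1(t)-x_1(0)]^2\rangle}{2t}.\tag{2}$$
The doubly periodic rolls of [1] have $\mathbf u=(\partial_y\psi,-\partial_x\psi)$, with
$$\psi=\psi_0\sin[k_x(x+B\sin\omega t)]\sin k_yy .\tag{3}$$
Put $\omega_R=k_xk_y\psi_0$ and $k^2=k_x^2+k_y^2$.

**Theorem 1.** *Fix $\psi_0,k_x,k_y$, $B\ge0$, $\tau\ge0$ and an exponent $\lambda>1/2$. For the flow (3), as $D_0\to0$ and uniformly in $0\le\omega/\omega_R\le(D_0/\psi_0)^\lambda$,*
$$D(D_0,\tau)=(1+o(1))\left[C_*\sqrt{\psi_0\gamma D_0}+\frac{\pi^2}{8}\,\frac{B^2\omega^{3/2}}{\sqrt{k^2\gamma D_0\,\ln(2+\omega/k^2D_0)}}\right].\tag{4}$$
*Here $C_*>0$ is the white-noise constant of steady rolls, which depends only on $k_y/k_x$, and*
$$\gamma(\tau)=\int_0^\infty e^{-r}\frac{\omega_R\tau r}{\sinh(\omega_R\tau r)}\,dr .\tag{5}$$

The first term describes exchange across the cell walls. The second comes from the uniform cross-flow seen in the frame of the rolls. Its flux is carried by the tracers near the walls, so weaker noise gives a thinner carrying layer, a faster drift and a larger dispersion.

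Formula (4) gives $D(D_0,\tau)\sim D(\gamma D_0,0)$, which is an exact form of the symmetry observed in [1]. The function $\gamma$ decreases strictly from 1 to 0. It behaves as $1-(\omega_R\tau)^2/3$ for short memory and as $\pi^2/(4\omega_R\tau)$ for long memory. The parameter $D_0/\tau$ thus emerges when $\omega_R\tau$ is large.

Both transport regimes are contained in (4). If $X$ is the ratio of its second term to its first at $\tau=0$, then
$$\frac{D(D_0,\tau)}{D(D_0,0)}=\frac{\gamma^{1/2}+X\gamma^{-1/2}}{1+X}+o(1).\tag{6}$$
For $\tau>0$, memory reduces transport when $X<\sqrt\gamma$ and enhances it when $X>\sqrt\gamma$. For $B>0$ and $\lambda<2/3$, raising $\omega$ takes (6) from $\gamma^{1/2}$ to $\gamma^{-1/2}$. The crossover occurs at a frequency of order $[D_0^2\ln(1/D_0)]^{1/3}$. In particular, any fixed $\tau>0$ reduces transport by steady rolls once $D_0$ is small. The relative enhancement found in [4] is proportional to $D_0\tau$ and disappears in this limit.

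The next two results hold in any dimension and at any frequency.

**Theorem 2.** *For every flow and every $\tau\ge0$, the limit $M(\tau)=\lim_{D_0\to0}D_0D(D_0,\tau)$ exists, and*
$$M(\tau)=M(0)+\int\frac{\tau^2}{1+\tau^2\nu^2}\,dm(\nu).\tag{7}$$
*The nonnegative measure $m$ depends only on the flow and has mass at most $\Lambda^2M(0)$.*

Hence $M$ is either constant or strictly increasing. Wherever a resonance makes $D$ diverge like $1/D_0$, memory cannot lower the leading term.

**Theorem 3.** *For every flow, every $D_0>0$ and every $\tau\ge0$,*
$$(1+\sqrt3\Lambda\tau)^{-2}\le\frac{D(D_0,\tau)}{D(D_0,0)}\le(1+\sqrt3\Lambda\tau)^2.\tag{8}$$
*In three dimensions the ratio comes arbitrarily close to $1+\Lambda^2\tau^2$ and to $(1+\Lambda^2\tau^2)^{-1}$, so neither exponent can be improved.*

Thus the white-noise limit is uniform in $D_0$, and every power law in $D_0$ has the same exponent for all $\tau$. For the rolls simulated in [1], $\Lambda=3\omega_R$ for all $B$ and $\omega$.

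We prove the theorems in reverse order. The variational bounds adapt those of Fannjiang and Papanicolaou [8] to degenerate noise, and terms are sorted by polynomial degree in the spirit of [11]. Theorem 1 also uses Childress' boundary layer [7] and averaging along streamlines [12].

Write $\kappa=D_0$ and take $\tau>0$. The process $(\mathbf x,t,\mathbf V)$ has generator $\mathcal L=\mathcal A-\mathcal S$, where
$$\mathcal A=T+\mathbf V\cdot\nabla,\qquad T=\partial_t+\mathbf u\cdot\nabla,\qquad \mathcal S=\tau^{-1}\mathbf V\cdot\nabla_V-\kappa\tau^{-2}\Delta_V .$$
Brackets now denote the average over the space-time cell and the Gaussian law of $\mathbf V$. The corresponding $L^2$ norm is $\|\cdot\|$, and $\Pi$ averages over $\mathbf V$ alone. The operator $\mathcal A$ is antisymmetric, while $\mathcal S$ equals $n/\tau$ on Hermite polynomials of degree $n$. We set $\langle\Phi,\Psi\rangle_S=\kappa\tau^{-2}\langle\nabla_V\Phi\cdot\nabla_V\Psi\rangle$.

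Observed once per period, the process on the cell has the Lyapunov function $1+|\mathbf V|^2$. It has a smooth transition density by Hörmander's theorem, and it is controllable because $\mathbf V$ can steer $\mathbf x$ along any path. It is therefore geometrically ergodic, by the standard argument of [13]. So $-\mathcal L\chi=u_1+V_1$ has a periodic solution in the $L^2$ domain of $\mathcal L$.

Smooth functions with polynomially growing derivatives are preserved by the semigroup and form a core, which justifies the integrations by parts below. Since $\Phi=x_1+\chi$ is a martingale,
$$D=\|\Phi\|_S^2=\langle\chi(u_1+V_1)\rangle .$$
For $f$ and $\mathbf g$ independent of $\mathbf V$, we have $\|f+\tau\mathbf V\cdot\mathbf g\|_S^2=\kappa\|\mathbf g\|^2$ and
$$\mathcal L(f+\tau\mathbf V\cdot\mathbf g)=(Tf+\kappa\,\mathrm{div}\,\mathbf g)+\mathbf V\cdot(\nabla f+\tau T\mathbf g-\mathbf g)+(\tau\mathbf V\otimes\mathbf V-\kappa I):\nabla\mathbf g .\tag{9}$$
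The three terms have Hermite degrees 0, 1 and 2.

**Lemma 1.** *Let $(T\pm\kappa\Delta)F=-R$, with $\mathbf G=\nabla F$ smooth and periodic. Put $K=\Lambda\|\mathbf G\|+\|\nabla R\|$. Then $\kappa\|\nabla\mathbf G\|^2\le K\|\mathbf G\|$ and $\|T\mathbf G\|\le\sqrt3K$.*

*Proof.* Differentiation gives $\|T\mathbf G\pm\kappa\Delta\mathbf G\|\le K$. Pairing with $\mathbf G$ yields the first bound. Next,
$$|\langle T\mathbf G\cdot\Delta\mathbf G\rangle|=|\langle\partial_iu_j\,\partial_j\mathbf G\cdot\partial_i\mathbf G\rangle|\le\Lambda\|\nabla\mathbf G\|^2\le K^2/\kappa .$$
Expanding $\|T\mathbf G\pm\kappa\Delta\mathbf G\|^2$ now gives $\|T\mathbf G\|^2\le3K^2$. ∎

For a periodic $R(\mathbf x,t)$, define $\|R\|_w=\sqrt\kappa\|\nabla c\|$, where $c$ is periodic and $(T+\kappa\Delta)c=\langle R\rangle-R$. This seminorm vanishes on functions of time alone. The energy identity for $c$ gives
$$\|\mathrm{div}\boldsymbol\rho\|_w\le\kappa^{-1/2}\|\boldsymbol\rho\|,\qquad\|Tf\|_w\le2\sqrt\kappa\|\nabla f\|,\qquad\|R\|_w\le C\kappa^{-1/2}\sup_t\|R\|_{L^{4/3}}.\tag{10}$$
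The second bound uses $Tf=(T+\kappa\Delta)f-\kappa\Delta f$. The third, needed only in the plane, uses $H^1\subset L^4$.

**Lemma 2.** *Let $\Phi_a-x_1$ be smooth and periodic, with derivatives of polynomial growth in $\mathbf V$. Put $R=\mathcal L\Phi_a$ and $R_0=\Pi R$. Then*
$$\big|\sqrt D-\|\Phi_a\|_S\big|\le C\big(\|R-R_0\|+\|R_0\|_w+\sqrt\kappa\|\nabla R_0\|\big),\tag{11}$$
*where $C$ depends only on $\tau$ and $\Lambda$.*

*Proof.* Since $\langle R_0\rangle=0$, we can solve $(T+\kappa\Delta)c=-R_0$. Put $\Phi_b=\Phi_a+c+\tau\mathbf V\cdot\nabla c$, so that $\|\Phi_b-\Phi_a\|_S=\|R_0\|_w$. By (9),
$$\mathcal L\Phi_b=R-R_0+\tau\mathbf V\cdot T\nabla c+(\tau\mathbf V\otimes\mathbf V-\kappa I):\nabla\nabla c .$$
This is annihilated by $\Pi$. The periodic function $H=\Phi-\Phi_b$ therefore obeys
$$\|H\|_S^2=\langle H\mathcal L\Phi_b\rangle\le\sqrt\tau\,\|H\|_S\|\mathcal L\Phi_b\|.$$
Lemma 1 bounds $\|\mathcal L\Phi_b\|$ by the right side of (11). ∎

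**Proof of Theorem 3.** Let $F_\pm=x_1+\chi_\pm$ solve the white-noise cell problems $(T\pm\kappa\Delta)F_\pm=0$, and put $D_w=D(\kappa,0)$. Integration by parts gives $\kappa\|\nabla F_\pm\|^2=D_w$ and $\pm\langle\chi_\pm u_1\rangle=D_w-\kappa$.

Set $p=(F_++F_-)/2$, $q=(F_+-F_-)/2$, $\mathbf P=\nabla p$ and $\mathbf Q=\nabla q$. Then
$$Tp+\kappa\,\mathrm{div}\,\mathbf Q=0,\qquad Tq+\kappa\,\mathrm{div}\,\mathbf P=0 .$$
The parallelogram identity and Lemma 1 give
$$\kappa(\|\mathbf P\|^2+\|\mathbf Q\|^2)=D_w,\quad \kappa(\|T\mathbf P\|^2+\|T\mathbf Q\|^2)\le3\Lambda^2D_w,\quad\kappa^2(\|\nabla\mathbf P\|^2+\|\nabla\mathbf Q\|^2)\le\Lambda D_w .$$
Since $\langle\mathbf P\cdot T\mathbf Q\rangle=-\langle\mathbf Q\cdot T\mathbf P\rangle$, we also have
$$2\kappa|\langle\mathbf P\cdot T\mathbf Q\rangle|\le2\kappa\big(\|\mathbf P\|\|\mathbf Q\|\|T\mathbf P\|\|T\mathbf Q\|\big)^{1/2}\le\sqrt3\Lambda D_w.$$

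Take $\Psi_1=p+\tau\mathbf V\cdot\mathbf Q$ and $\Psi_2=q+\tau\mathbf V\cdot\mathbf P$. By (9), $\Pi\mathcal A\Psi_i=0$, so $Y_i=\mathcal S^{-1}\mathcal A\Psi_i$ is well defined. Put $\mathcal E_i=\|\Psi_i\|_S^2+\|Y_i\|_S^2$. Then
$$\mathcal E_1\le\kappa\|\mathbf Q\|^2+\kappa\|\mathbf P+\tau T\mathbf Q\|^2+\tau\kappa^2\|\nabla\mathbf Q\|^2\le\big[1+(\sqrt3+1)\Lambda\tau+3\Lambda^2\tau^2\big]D_w .$$
Exchanging $\mathbf P$ and $\mathbf Q$ gives the same bound for $\mathcal E_2$. Both are thus at most $(1+\sqrt3\Lambda\tau)^2D_w$.

The periodic function $H=\Phi-\Psi_1$ satisfies $\|H\|_S^2=\langle H,Y_1-\Psi_1\rangle_S$. This says that $\Phi$ lies on the sphere with diameter $[\Psi_1,Y_1]$. Hence
$$\sqrt D\le\tfrac12\|\Psi_1+Y_1\|_S+\tfrac12\|\Psi_1-Y_1\|_S\le\sqrt{\mathcal E_1}.$$
The function $\Psi_2$ is periodic, so $\langle\Psi_2,Y_2\rangle_S=\langle\Psi_2\mathcal A\Psi_2\rangle=0$. Therefore
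$$D_w=\langle\Psi_2(u_1+V_1)\rangle=\langle\chi,Y_2+\Psi_2\rangle_S\le\sqrt{D\,\mathcal E_2}.$$
These two inequalities prove (8).

For optimality, let $\varrho$ be the radial coordinate in the $(x_2,x_3)$ plane of a cell. Take a swirl whose angular velocity equals $\Omega$ for $\varrho\le\varrho_0$ and decreases to zero inside the cell, with $|\varrho\,\Omega'(\varrho)|\le\Omega$. Add the axial velocity $u_1=-\Delta j\cos\omega t$, where $j(\varrho)$ is a smooth bump supported in $\varrho<\varrho_0$. For small $j$, $\Lambda$ is as close to $\Omega$ as we wish.

If $\omega=0$, put $\mathbf g=(1+\tau T)\nabla j$. Then $\mathrm{div}\,\mathbf g=\Delta j$ and $(1-\tau T)\mathbf g=(1+\tau^2\Omega^2)\nabla j$. The trial function
$$\Phi_a=x_1+\kappa^{-1}\big[(1+\tau^2\Omega^2)j+\tau\mathbf V\cdot\mathbf g\big]$$
has $R_0=0$ and $\|R\|=O(1)$. Lemma 2 gives $\kappa D\to(1+\tau^2\Omega^2)\|\nabla j\|^2$.

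If $\omega>0$, put $F=x_1+\omega^{-1}\Delta j\sin\omega t$, $\mathbf g=(1-\tau T)^{-1}\nabla F$ and $\Phi_a=F+\tau\mathbf V\cdot\mathbf g$. Then $TF=0$ and $\|R-R_0\|=O(\kappa)$. Also $R_0=\kappa\,\mathrm{div}\,\mathbf g$, where $\mathrm{div}\,\mathbf g$ is a function of $(\varrho,t)$ with zero time mean and hence of the form $Tf$. By (10) and (11),
$$\frac D\kappa\to\|\mathbf g\|^2=1+\frac{\|\nabla\Delta j\|^2}{4\omega^2}\sum_\pm\frac1{1+\tau^2(\Omega\pm\omega)^2}.$$
By (8), both limits extend to $\tau=0$. The ratio in (8) therefore tends to $1+\tau^2\Omega^2$ in the first case. In the second case it tends to $(1+\tau^2\Omega^2)^{-1}$ when we then let $\omega\to0$. ∎

**Proof of Theorem 2.** Let $\mathcal K$ be the closed subspace of $L^2$ formed by the gradients $\nabla f$ of periodic $H^1$ functions with $Tf=0$. Let $E$ be the orthogonal projection on $\mathcal K$, and $E'=1-E$. Define $\mathbf b\in\mathcal K$ by $\langle\mathbf b\cdot\nabla f\rangle=\langle u_1f\rangle$ for all such $f$.

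On $\mathcal K$ we have $T\nabla f=-(\nabla\mathbf u)^{\mathsf T}\nabla f$, so $\|TE\|\le\Lambda$. Thus $T'=E'TE'$ differs from the skew-adjoint operator $T$ by a bounded skew operator, and is skew-adjoint on $\mathcal K^\perp$.

Put $f_\kappa=\kappa\Pi\chi$ and $\mathbf g_\kappa=(\kappa/\tau)\Pi\nabla_V\chi$. Then $\|\mathbf g_\kappa\|^2\le\kappa D$. This stays bounded as $\kappa\to0$, by (8) and $D_w\le\kappa+C/\kappa$. Testing the equation for $\chi$ with smooth $\phi(\mathbf x,t)$ and $\tau\mathbf V\cdot\mathbf k(\mathbf x,t)$ gives
$$\langle u_1\phi\rangle=\kappa^{-1}\langle f_\kappa T\phi\rangle+\langle\mathbf g_\kappa\cdot\nabla\phi\rangle,\qquad\langle f_\kappa\,\mathrm{div}\,\mathbf k\rangle+\langle\mathbf g_\kappa\cdot(1+\tau T)\mathbf k\rangle=O(\sqrt\kappa).$$
The first identity extends to $\phi\in H^1$, so $E\mathbf g_\kappa=\mathbf b$. It also shows that the spatial mean of $f_\kappa$ is constant in time, and we set this constant to zero.

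Along a subsequence, $\mathbf g_\kappa\rightharpoonup\mathbf g$. The two identities then imply that $f_\kappa\to f$ as distributions, with
$$Tf=0,\qquad\nabla f=(1-\tau T)\mathbf g,\qquad E\mathbf g=\mathbf b .$$

We check that $\nabla f\in L^2$. Invariance of $f$ gives $e^{sT}\nabla f=J_s\nabla f$, where $J_s$ is a smooth matrix field with $J_0=I$. For a smooth probability density $\xi(s)$ concentrated near $0$,
$$\Big(\int\xi J_s\,ds\Big)\nabla f=\int(\xi+\tau\xi')e^{sT}\mathbf g\,ds\in L^2 .$$
The matrix on the left is invertible, so $\nabla f\in\mathcal K$.

Applying $E'$ to $\nabla f=(1-\tau T)\mathbf g$ now determines $\mathbf g$ uniquely:
$$\mathbf g=\mathbf b+\tau(1-\tau T')^{-1}E'T\mathbf b .$$
Finally,
$$\kappa D=\langle f_\kappa u_1\rangle+O(\kappa)\to\langle\mathbf b\cdot\nabla f\rangle=\langle\mathbf g\cdot(1-\tau T)\mathbf g\rangle=\|\mathbf g\|^2.$$
This is (7), with $M(0)=\|\mathbf b\|^2$ and $m$ the spectral measure of $iT'$ at $E'T\mathbf b$. The case $\tau=0$ follows from (8), and recovers the classical first-integral criterion [9]. ∎

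**Proof of Theorem 1.** By (8) and the continuity of $\gamma$, it suffices to treat $\tau>0$. Choose the time unit so that $\omega_R=1$, and rename $x+B\sin\omega t$ as $x$. Then $\psi$ is steady, with velocity $\mathbf v$, and
$$\mathcal L=\mathcal L_0+\partial_t+U\partial_x,\qquad U=B\omega\cos\omega t,$$
where $\mathcal L_0$ is the generator for steady rolls. The estimates (10) and (11) are unchanged by this translation. A cell has area $A=\pi^2/k_xk_y$, and $x_c$ denotes the abscissa of its center.

We build a trial function for Lemma 2 that depends on two parameters, $s_0$ and $\varepsilon$. We let $\kappa\to0$ first, then $s_0\to\infty$, then $\varepsilon\to0$. Constants $C$ depend on neither parameter, and $C_\varepsilon$ does not depend on $s_0$. The symbol $\lesssim$ allows any constant independent of $\kappa$ and $\omega$, and any power of $|\ln\kappa|$. We fix a smooth nonincreasing $\zeta$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

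*Step 1: filtering along an edge.* Let $s$ be the travel time along $\mathbf v$ from the perpendicular bisector of a cell edge. For small $z_0$, the sets $|s|\le s_0$, $|\psi|\le z_0$ are disjoint tubes around the edges. In them $(s,\psi)$ are smooth area-preserving coordinates, and $\mathbf v\cdot\nabla=\partial_s$. In the tube of an edge $e$,
$$\nabla\psi=k_e^{-1}\,\mathrm{sech}\,s\;\mathbf n_e+O(\psi).$$
Here $\mathbf n_e$ is a constant unit normal, and $k_e$ is $k_x$ for horizontal edges and $k_y$ for vertical ones. The circulation along $e$ is $\Gamma_e=2/k_e^2$, and around a cell it is $\Gamma=4k^2/(k_xk_y)^2$.

With $\zeta_\pm(s)=\zeta(2-s_0\pm s)$, define
$$a(s)=\zeta_-(s)\int_0^\infty e^{-y}(\zeta_+\,\mathrm{sech})(s+\tau y)\,dy,\qquad r=\mathrm{sech}\,s-a+\tau a' .$$
Then $0\le a\le1$, and $a$ vanishes for $|s|\ge s_0$. Since $\zeta_-'\ge0$, we also have $r\ge0$. Put
$$\tilde\gamma=\tfrac12\int a\,\mathrm{sech}\,s\,ds=\tfrac12\int a(a+r)\,ds,\qquad\tilde\kappa=\tilde\gamma\kappa .$$
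As $s_0\to\infty$, $\|r\|_2\to0$. Both $\tilde\gamma$ and $\frac12\int a^2$ then tend to (5), because $\int\mathrm{sech}\,s\,\mathrm{sech}(s+y)\,ds=2y/\sinh y$.

Let $\mathbf a=a\mathbf n_e/k_e$ in the tubes and $\mathbf a=0$ outside them. All profiles below are cut off smoothly to their limiting constants in $z_0/2\le|\psi|\le z_0$. The resulting errors are smaller than any power of $\kappa$.

*Step 2: the wall layer.* Put $h=\psi/\sqrt{\tilde\kappa}$. Childress' problem asks for functions $f_e(\theta,h)$, $0\le\theta\le\Gamma_e$, that solve $\partial_\theta f_e+\partial_h^2f_e=0$. They must match along streamlines at the corners and tend to $x_c$ inside each cell.

Take $f_e$ even in $h$ on horizontal edges. On a vertical edge, take it equal to the abscissa of the edge plus an odd function. Let $x_c+\alpha(|h|)$ and $x_c+\beta(|h|)$ be the profiles at the start and end of the right edge of a cell. On its left edge use $x_c-\alpha$ and $x_c-\beta$. The matching conditions become
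$$\beta=-P_N\alpha,\qquad(1+P_DP_N)\alpha=\frac{\pi}{2k_x}(1-P_D1).$$
Here $P_N$ and $P_D$ are the Neumann and Dirichlet heat operators on the half-line, for the times $2/k_x^2$ and $2/k_y^2$ respectively.

A product of two nonnegative operators has nonnegative spectrum, so there is a unique $L^2$ solution. The kernels are Gaussian, so conjugation by $e^{c|h|}$ perturbs the operator by $O(c)$. Hence $\alpha$, $\beta$ and all their derivatives decay exponentially. Summing over the four edges of a cell, define
$$C_*\sqrt{\psi_0}=\frac1A\sum_e\int_0^{\Gamma_e}\!\!\int_0^\infty(\partial_hf_e)^2\,dh\,d\theta .\tag{12}$$
This is finite and positive, and by scaling $C_*$ depends only on $k_y/k_x$.

The four profiles meeting at a corner need not agree at $h=0$. We therefore add to $\alpha$ and $\beta$ smooth functions that make both equal to $\pi/2k_x$ near $0$. These additions are supported in $[0,\varepsilon]$, have zero integral, and have size at most $C$ and slope at most $C/\varepsilon$. Near $h=0$, all four profiles then equal the abscissa of the corner.

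Let $\hat f_e$ solve the backward heat equation with the modified terminal profile. Let $c_e(h)$ be the modified initial profile minus $\hat f_e(0,h)$. The change in the terminal data has $L^2$ norm at most $C\sqrt\varepsilon$, and its primitive has $L^1$ norm at most $C\varepsilon^2$. So replacing $f_e$ by $\hat f_e$ changes (12) by at most $C\sqrt\varepsilon$. Moreover, $c_e$ is smooth and has a rapidly decaying primitive $\bar c_e$, with
$$\|\bar c_e\|_2\le C\varepsilon^{3/2},\qquad\|c_e'\|_2\le C\varepsilon^{-1/2}.\tag{13}$$

Outside the tubes, let $\Phi_0$ be the modified corner profile. In a tube, let
$$\Phi_0=\hat f_e\Big(\theta(s),\,h+\frac{\tau\mathbf a\cdot\mathbf V}{\sqrt{\tilde\kappa}}\Big)+\zeta(s-\ln\varepsilon)\,c_e(h),\qquad\theta(s)=\frac1{\tilde\gamma k_e^2}\int_{-s_0}^sa(a+r)\,ds' .\tag{14}$$
The function $\theta$ increases from $0$ to $\Gamma_e$, so $\Phi_0-x$ is smooth and periodic. The shift in (14) does not affect integrals over $h$. Hence, in the stated order of limits,
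$$\|\Phi_0\|_S^2\sim C_*\sqrt{\psi_0\gamma\kappa}.\tag{15}$$

We now estimate the contributions of $\mathcal L_0\Phi_0$ to (11). Using the heat equation, $\mathcal L_0$ applied to the first term of (14) gives
$$\frac{r}{k_e\sqrt{\tilde\kappa}}\,(\mathbf V\cdot\mathbf n_e)\,\partial_h\hat f_e-\frac{ra}{\tilde\gamma k_e^2}\,\partial_h^2\hat f_e+O(\sqrt\kappa).\tag{16}$$
Gaussian integration by parts shows that $\Pi$ annihilates the sum of the two displayed terms. Their norm is at most $C_\varepsilon\|r\|_2\kappa^{1/4}$.

The remainder in (16) decays exponentially in $h$, up to factors integrable in $\mathbf V$, and a spatial derivative of it costs $\kappa^{-1/2}$. By the last bound in (10), it contributes $O(\kappa^{3/8})$. Outside the tubes the residual is $\mathbf V\cdot\nabla\Phi_0$. It contributes at most $C_\varepsilon\|r\|_2\kappa^{1/4}$, since $r=\mathrm{sech}\,s$ for $|s|\ge s_0$.

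The second term of (14) has residual $\mathbf V\cdot\nabla(\zeta c_e)+\zeta'c_e$. For small $\kappa$ we have $|\nabla\psi|\le C\varepsilon$ where $\zeta\ne0$, and $|\nabla\psi|\ge\varepsilon/C$ where $\zeta'\neq0$. Also
$$\zeta'c_e=\sqrt{\tilde\kappa}\,\mathrm{div}\big(\zeta'\bar c_e\nabla\psi/|\nabla\psi|^2\big)+O(\sqrt\kappa),$$
with a remainder of the same type as in (16). By (10) and (13), this term contributes at most
$$C\big(\varepsilon\|c_e'\|_2+\varepsilon^{-1}\|\bar c_e\|_2+o(1)\big)\kappa^{1/4}\le(C\sqrt\varepsilon+o(1))\kappa^{1/4}.$$
The total contribution of $\mathcal L_0\Phi_0$ to (11) is therefore at most
$$\big(C\sqrt\varepsilon+C_\varepsilon\|r\|_2+o(1)\big)\kappa^{1/4}.\tag{17}$$

*Step 3: the lowest frequencies.* Put $\Sigma=\Pi\Phi_0$. The layer $|\psi|\le z$ has area $\lesssim z$, so
$$\|\Sigma-x_c\|\lesssim\kappa^{1/4},\qquad\|\nabla\Phi_0\|\lesssim\kappa^{-1/4},\qquad\|\nabla\nabla\Sigma\|\lesssim\kappa^{-3/4}.$$
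Apart from $\|U\partial_x\Sigma\|_w$, the residual $U\partial_x\Phi_0$ thus contributes $\lesssim\omega\kappa^{-1/4}$ to (11). This is $o(\kappa^{1/4})$ because $\lambda>1/2$.

Since $\Sigma-x$ is bounded, (10) gives $\|U\partial_x\Sigma\|_w\lesssim B\omega\kappa^{-1/2}$. If $B=0$ or $\omega\le\kappa^{4/5}$, this is also $o(\kappa^{1/4})$, and the second term of (4) is negligible. Taking $\Phi_a=\Phi_0$ proves (4) in these cases.

*Step 4: the outer layer.* Now let $B>0$ and $\omega\ge\kappa^{4/5}$. Put
$$z=|\psi|,\qquad\ell=2\ln(\omega/\kappa),\qquad\delta^2=\frac{\tilde\kappa\Gamma}{\omega\ell},\qquad\mu=\frac{e^{-i\pi/4}}\delta .$$
Then $\kappa^{(1-\lambda)/2}\lesssim\delta\lesssim\kappa^{1/10}$. Each passage near a corner takes a time $\ln(1/z)+O(1)$, so the period of a streamline is
$$t_p(z)=\ell+O\big(\ln\ell+|\ln(z/\delta)|\big).\tag{18}$$
Define
$$w=\mathrm{Re}\Big[We^{i\omega t}\int_z^\infty\big(1-\zeta(z'/\sqrt\kappa)\big)\mu e^{-\mu z'}dz'\Big],\qquad\mathbf g=(\partial_\psi w)\,\mathbf a,\qquad\Phi_1=w+\tau\mathbf V\cdot\mathbf g .$$
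Choose $W$ so that the spatial mean of $w$ is exactly $-B\sin\omega t$. By (18), $W\sim iBA\mu/\ell$, and therefore $|W\mu|\sim B\omega A/(\tilde\kappa\Gamma)$.

Take $\Phi_a=\Phi_0+\Phi_1$. The two terms are orthogonal in $\langle\cdot,\cdot\rangle_S$, because $\Phi_0$ is steady and $\Phi_1$ has zero time mean. In the stated order of limits,
$$D_1:=\|\Phi_1\|_S^2\sim\frac{\kappa\gamma\Gamma}{A}\,\frac{|W\mu|^2}{4\,\mathrm{Re}\,\mu}\sim\frac{B^2\omega^{3/2}A}{2\sqrt{2\gamma\kappa\Gamma\ell}} .\tag{19}$$
This is the second term of (4), and it is of order $\omega^2\delta/\kappa$. We call a contribution to (11) negligible if it is $o(\kappa^{1/4}+\sqrt{D_1})$. Examples are $\omega\kappa^{-1/4}$, $\omega^2\kappa^{-3/4}$ and $(\omega^2/\kappa)\sqrt{D_1}$, each multiplied by any power of $|\ln\kappa|$.

By (9), the part of $\mathcal L\Phi_1$ of degree 1 is
$$\mathbf V\cdot\big[(\partial_\psi w)(\nabla\psi-\mathbf a+\tau\mathbf v\cdot\nabla\mathbf a)+\tau(\partial_t+U\partial_x)\mathbf g\big].$$
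As $z\to0$, we have $\oint|\nabla\psi-\mathbf a+\tau\mathbf v\cdot\nabla\mathbf a|^2ds\to\frac12\Gamma\|r\|_2^2$. The first term therefore contributes at most $(C\|r\|_2+o(1))\sqrt{D_1}$. Since $\|\nabla\mathbf g\|\lesssim\omega\kappa^{-5/4}$, the second term and the part of degree 2 are negligible.

*Step 5: the part of degree zero.* Replace $\Sigma$ by $\Sigma_1=x_c+(x-x_c)\zeta(z/\sqrt\kappa)$. The error is negligible by (10), because $\|\Sigma-\Sigma_1\|\lesssim\kappa^{1/4}$ and $\|\nabla\nabla\Sigma_1\|\lesssim\kappa^{-3/4}$. It remains to estimate
$$R_1=\partial_tw+U\partial_xw+\kappa\,\mathrm{div}\,\mathbf g+U\partial_x\Sigma_1 .$$
For $z\le\sqrt\kappa$, this is a function of time alone, of size $\lesssim\omega/\delta$. In each cell it is a sum of functions of $(z,t)$ times fixed smooth functions of position.

Put $\mathbf Z=\nabla z/|\nabla z|^2$. In the layer $|\nabla\psi|^2\gtrsim z$, so $|\mathbf Z|+|\mathrm{div}\,\mathbf Z|\lesssim1/z$. For $z\ge\sqrt\kappa/2$ and some $c>0$, it follows that
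$$|R_1|\lesssim N(z):=\Big(\frac\omega z+\frac{\omega^2}\kappa\Big)e^{-cz/\delta},\qquad|\nabla R_1|+|\mathbf Z\cdot\nabla R_1|\lesssim\frac{N(z)}z .\tag{20}$$
Over this region,
$$\sqrt\kappa\,\|N/z\|\lesssim\omega\kappa^{-1/4}+\omega^2\kappa^{-3/4},\qquad\omega\kappa^{-1/2}\|N\|\lesssim\omega^2\kappa^{-3/4}+(\omega^2/\kappa)\sqrt{D_1}.\tag{21}$$
Both are negligible. This disposes of $\sqrt\kappa\|\nabla R_1\|$, and only $\|R_1\|_w$ is left.

Let $J(z,t)$ be the integral of $R_1$ over the interior of the streamline $z$ in a cell, and let $A(z)$ be the area of that interior. The divergence theorem gives
$$J=\partial_t\int_z^\infty t_pw\,dz'-\kappa\,\partial_zw\oint\mathbf a\cdot\nabla\psi\,ds+U\zeta(z/\sqrt\kappa)A(z).$$
The choice of $W$ makes $J(0,t)=0$. For $z\le2\sqrt\kappa$ we have $|J|\lesssim\omega$.

For larger $z$, use $\oint\mathbf a\cdot\nabla\psi\,ds=\tilde\gamma\Gamma+O(z)$ and (18). The leading terms cancel because $i\omega\ell+\tilde\kappa\Gamma\mu^2=0$. This leaves $J=O(\omega\ell^{-1}\ln\ell\;e^{-cz/\delta})$, and hence $\int J^2dz=o(\omega^2\delta)$.

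Set
$$\boldsymbol\rho=-\frac{\big(1-\zeta(2z/\sqrt\kappa)\big)J\,\nabla z}{\oint|\nabla\psi|^2ds},\qquad R_1=\mathrm{div}\boldsymbol\rho+R_2+R_3,$$
where $R_3$ is the streamline average of $R_1-\mathrm{div}\boldsymbol\rho$. We bound the three pieces in turn.

First, (10) gives $\|\mathrm{div}\boldsymbol\rho\|_w=o(\omega\sqrt{\delta/\kappa})=o(\sqrt{D_1})$.

Second, $R_3=-t_p^{-1}\partial_z[\zeta(2z/\sqrt\kappa)J]$. It is supported in $z\le\sqrt\kappa$, and since $J(0,t)=0$ its size is $\lesssim\omega/\delta$. Thus $\|R_3\|_w\lesssim\kappa^{3/8}\delta^{-3/2}\sqrt{D_1}$. This is negligible because $\delta$ exceeds $\kappa^{1/4}$ by a power of $\kappa$.

Third, $R_2$ has zero streamline averages and vanishes for $z\le\sqrt\kappa/2$. It obeys (20), as one sees by differentiating streamline integrals with $\partial_z\oint f\,ds=\oint\mathrm{div}(f\mathbf Z)\,ds$. In each cell, solve $\mathbf v\cdot\nabla w_2=R_2$ with $w_2=0$ on the bisector of one edge. Then $|w_2|\lesssim N$ and $|\partial_tw_2|\lesssim\omega N$.

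The bisector is tangent to $\mathbf Z$. In the coordinates $(s,z)$ one checks that
$$\mathbf v\cdot\nabla(\mathbf Z\cdot\nabla w_2)=\mathrm{div}(R_2\mathbf Z).$$
Integrating along streamlines gives $|\mathbf Z\cdot\nabla w_2|\lesssim N/z$. The tangential derivative of $w_2$ is $R_2/|\mathbf v|$, so $|\nabla w_2|\lesssim N/z$. Since $R_2=Tw_2-\partial_tw_2-U\partial_xw_2$, (10) yields
$$\|R_2\|_w\lesssim\sqrt\kappa\,\|N/z\|+\omega\kappa^{-1/2}\|N\|,$$
which is negligible by (21).

Collecting these estimates with (17), Lemma 2 gives
$$\Big|\sqrt D-\big(\|\Phi_0\|_S^2+D_1\big)^{1/2}\Big|\le\big(C\sqrt\varepsilon+C_\varepsilon\|r\|_2+o(1)\big)\big(\kappa^{1/4}+\sqrt{D_1}\big),$$
uniformly in $\omega$. Taking the limits in the stated order and inserting (15) and (19) proves (4). ∎

To conclude, both the enhancement and the reduction of transport by noise memory have been proved for the roll flow of [1], with explicit sizes and an explicit crossover. For slowly oscillating rolls, memory acts only by weakening the noise across the cell walls by the factor $\gamma(\tau)$, and this explains the parameter $D_0/\tau$. That parameter is not universal, since the swirling flows above depend on $\tau$ through $1+\tau^2\Omega^2$.

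Formula (4) does not reach the frequencies $\omega\sim\omega_R$ simulated in [1]. There Theorem 3 bounds the effect of memory, and Theorem 2 shows that it cannot lower a $1/D_0$ peak. We have not proved that the particular peaks seen in [1] are of this kind, nor computed the depth of the valleys between them.
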